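# Inevitable Granulation of a Slowly Driven Bose–Einstein Condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

A condensate with modulated interactions forms regular Faraday waves at high drive frequency and small grains at low frequency. The grains and their persistence have been attributed to physics beyond mean-field theory, and what fixes their size has remained open. We prove that the one-dimensional Gross–Pitaevskii equation itself forces persistent grains on the scale of the healing length ξ. In a trap, a lasting pattern of finite contrast at any scale between ξ and the cloud size must be accompanied by finite density variations over a single healing length. On a ring of length L, finite contrast at one instant implies a number of grains proportional to L/ξ, on average over every sufficiently long time window. A resonant drive produces this contrast from an arbitrarily weak seed. A Faraday wave of amplitude A and wave number k keeps its shape forever if A ≪ (kξ)², and loses it if A ≫ (kξ)². The ring result extends to many-body states in the mean-field limit, whether or not they are fragmented.

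## I. Introduction

Periodically driven fluids often respond with a pattern whose wavelength is selected by the drive. The classic example is Faraday's standing surface wave [1], whose onset is governed by a Mathieu equation. The same instability was predicted [2] and observed [3] in Bose–Einstein condensates, where mean-field theory accounts for the selected wavelength [4].

Nguyen *et al.* [5] found a second regime by modulating the scattering length of an elongated ⁷Li condensate at low frequency. The cloud broke into long-lived grains, resembling the granular states discussed in Ref. [6]. Because two-orbital many-body simulations reproduced the images qualitatively, they interpreted granulation as an effect beyond the Gross–Pitaevskii (GP) equation.

Lode *et al.* [7] then argued that correlations are indispensable for the persistence of the grains. They listed as open problems the long-time behavior of the grains, their characteristic length, and the nature of the transition. Recent reviews retain the many-body interpretation [8], although irregular states have been seen in GP simulations [9].

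A different mechanism is familiar from nonlinear waves. A long wave steepens and breaks into short oscillations [10] when its Ursell number is large [11], and such dispersive shocks occur in condensates [12]. Inverse scattering gives the small-dispersion limit for special initial profiles [13]. For general data, Kuksin obtained lower bounds on Sobolev norms that stop short of the healing length [14]. To our knowledge, no earlier result forces structure of finite amplitude at the healing length for arbitrary states, or in the presence of a trap and a drive.

In this paper we prove such a result. It identifies the length scale of the grains, gives their number up to constant factors, and establishes their persistence for unlimited times. We also locate the boundary of the regular Faraday regime. The proofs are in the Supplementary Materials.

## II. Faraday waves

Let μ be the chemical potential. We measure lengths in units of ξ = ħ/√(m_aμ), where m_a is the atomic mass, and times in units of ħ/μ. The GP equation is

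$$i\psi_t=-\tfrac12\psi_{xx}+V\psi+g(t)|\psi|^2\psi .\tag{1}$$

We write ρ = |ψ|² and j = Im ψ̄ψₓ. Solutions are taken to be smooth, but only the stated bounds enter the constants.

In this section V = 0, and the gas occupies a ring of length 2π/k. Brackets ⟨·⟩ denote the spatial mean, ‖f‖² = ⟨|f|²⟩, and ⟨ρ⟩ = 1. With n = ρ − 1, the excitation energy per unit length is

$$e=\tfrac12\langle|\psi_x|^2+gn^2\rangle .$$

We drive the fundamental mode resonantly:

$$g=1+\epsilon\cos\omega t,\qquad \omega=2k\sqrt{1+k^2/4}.$$

Its Mathieu growth rate is Γk, where Γ = ε/(4√(1+k²/4)) + O(ε²). The initial state is 1 + aφ, normalized. Here φ is any smooth function with a nonzero component along the growing Mathieu solution, so the seed may be broadband.

**Theorem 1.** *Fix a sufficiently small ε > 0. There are η > 0 and E < ∞, depending only on ε, with the following property. For every 0 < k ≤ 1/2, every such φ, and all sufficiently small a, there is a time*

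$$t_m=\frac{\ln(1/a)+O(1)}{\Gamma k}$$

*at which ⟨|ρ − 1|⟩ ≥ η and e ≤ E. The O(1) term may depend on ε, k and φ.*

The contrast reached therefore does not decrease as the drive becomes slower or the seed weaker.

Next we hold g = 1 and ask whether the wave keeps its shape. Let n₁ and j₁ be the projections of n and j onto the wave numbers ±k. Define

$$e_1=\tfrac12\langle j_1^2+\tfrac14 n_{1x}^2+gn_1^2\rangle,\qquad e_\perp=e-e_1 .$$

The ratio Θ = e⊥/e measures the energy outside the fundamental. The amplitude is A = √(2e), and the Ursell number is U = A/k².

**Theorem 2.** *There are absolute constants C and θ > 0 such that, for k ≤ 1:*

*(a) Suppose U ≤ 1/C, and F = (ψₓ, n) initially satisfies ‖Fₓ‖² ≤ (1+δ)k²‖F‖² with δ ≤ 1. Then Θ(t) ≤ δ + CU for all t.*

*(b) Suppose U ≥ C and A ≤ 1/C. Then Θ(t) > θ at some time 0 ≤ t ≤ 1/(kA).*

The hypothesis on F says that the initial wave is nearly sinusoidal when δ is small. Since k ≈ ħω/2μ at low frequency, regular patterns survive only up to A ~ (ħω/μ)².

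## III. Granulation

For a space-time region Q, define the density structure function

$$W(\ell)=\frac1{\ell\,|Q|}\int_0^\ell\! dy\iint_Q|\rho(x+y,t)-\rho(x,t)|\,dx\,dt ,$$

omitting pairs of points that leave Q. The value W(1) is the mean change of the density within one healing length. A smooth pattern of wavelength ℓ ≫ 1 could have W(ℓ) of order one and W(1) of order 1/ℓ. Our main result is that the GP dynamics does not allow this.

**Theorem 3.** *For every η > 0 and E ≥ 1 there are c > 0 and M < ∞ with the following property. Let ψ solve Eq. (1) on a space-time square Q of side X, on which*

$$E^{-1}\le g\le E,\quad |V|\le E,\quad |V_x|+|V_t|+|g_t|\le \frac EX,\quad \frac1{|Q|}\iint_Q\big(|\psi_x|^2+\rho^2\big)\le E .$$

*If W(ℓ) ≥ η for some 1 ≤ ℓ ≤ X/M, then W(1) ≥ c.*

The constant c is independent of ℓ and X. For a harmonic trap of frequency ω_z, X is comparable to the Thomas–Fermi radius and the duration of Q is of order 1/ω_z. The drive may be strong if its frequency is a fixed multiple of ω_z. Nothing is assumed about the initial state, and the density may vanish. The restriction ℓ ≪ X is needed because the cloud profile itself is smooth.

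On a ring, contrast at a single instant is enough.

**Theorem 4.** *For every η > 0 and E < ∞ there are c > 0 and M < ∞ with the following property. Let ψ solve Eq. (1) with g = 1 and V = 0 on a ring of any length L, with ⟨ρ⟩ = 1 and e ≤ E. Suppose ⟨|ρ − 1|⟩ ≥ η at some instant. Then W(1) ≥ c on every time window of length at least M(1+L).*

*Moreover, in each such window some density interval of width c/8 is traversed along the ring, on time average, between c′L and C′L times. The positive constants c′ and C′ depend only on η and E.*

We count an upward and a downward traversal as one grain. The grains then have a finite height, and their mean spacing is comparable to ξ. The gas may pass through smooth configurations, but it cannot remain smooth throughout a long window.

Theorems 1 and 4 together describe the modulate-and-hold protocol.

**Corollary 5.** *In Theorem 1, reset g to 1 at time t_m. In every later window longer than a fixed number of drive periods, the time-averaged number of grains per Faraday wavelength lies between two fixed positive multiples of μ/ħω. The number of periods and the two multiples depend only on ε.*

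At high frequency this is compatible with one crest per wavelength. At low frequency each wavelength must break into many grains.

Because Theorem 4 holds for every initial field, it also applies to mixtures of fields. Consider N bosons on the ring, with

$$H_N=-\tfrac12\sum_i\partial_i^2+\frac LN\sum_{i<j}\delta(x_i-x_j).$$

Let S_N(p,t) be the expectation of |N⁻¹Σᵢe^{−ipxᵢ}|², which is the structure factor divided by N.

**Corollary 6.** *For every η > 0 and E < ∞ there are c, K, M > 0, independent of L, with the following property. Take any bosonic states with energy at most EN and S_N(p₀,0) ≥ η² for some fixed p₀ ≠ 0. Then, on every time window I of length at least M(1+L),*

$$\liminf_{N\to\infty}\frac1{|I|}\int_I\ \sum_{1/K\le|p|\le K}S_N(p,t)\,dt\ \ge\ c .$$

A macroscopic density wave of any wavelength thus produces macroscopic fluctuations near |p| = 1/ξ. Condensed and fragmented states obey the same bound.

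We can compare these scales with the experiment. The one-dimensional parameters of Ref. [5] are a coupling of 357, a trap frequency of 0.1, and units of 4.3 μm and 2 ms. In the Thomas–Fermi approximation they give μ/h ≈ 570 Hz, ξ ≈ 1.6 μm, and a radius near 100ξ.

- At a drive frequency of 70 Hz, k ≈ 0.06. The resonant wavelength is about 160 μm, and A = 0.1 already gives U ≈ 25.
- The observed grains measure 4–10 μm, or 2.5ξ–6ξ. They are on the healing scale, far below the resonant wavelength.
- The regular pattern seen at 950 Hz has a period of 10 μm and a similar healing length. There k is of order one, and U is small at weak contrast.

This is a comparison of scales only, since the experiment is not strictly one-dimensional.

## IV. Conclusions

In one-dimensional GP theory, a Faraday wave stays regular when its Ursell number is small and distorts when it is large. A slow wave of finite contrast necessarily produces persistent grains, and the healing length sets their scale. Such grains therefore do not by themselves demonstrate correlations beyond mean-field theory. Fragmentation may accompany them, but it is not required for their formation or persistence.

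The results have limits. The constants in Theorems 3 and 4 come from compactness arguments and are not explicit. We prove that the drive creates the required contrast only on a ring, for small ε and a classical seed, and we assume g > 0 throughout. We do not derive the shot-to-shot statistics of the grains or the threshold frequency of the trapped cloud.

## Supplementary Materials

### Growth of the Faraday wave

On the ring, Eq. (1) gives

$$n_t+j_x=0,\qquad j_t+\partial_x\big(gn-\tfrac14n_{xx}+R\big)=0,\qquad R=|\psi_x|^2+\tfrac g2n^2 .\tag{S1}$$

Here R ≥ 0 and ⟨R⟩ ≤ 2e. The pair y = (n₁, j₁) satisfies ‖y‖ ≤ C√e, since ⟨|j|⟩ ≤ ‖ψₓ‖.

Put d = ψₓ − (n₁ₓ/2 + ij₁)ψ, in the spirit of the modulated-energy method [15]. Expanding ‖d‖² and using ψ̄ψₓ = nₓ/2 + ij gives

$$2e_\perp=\|d\|^2+g\|n-n_1\|^2+O(e^{3/2}).\tag{S2}$$

We also have e_t = g_t‖n‖²/2 and ∂_t e₁ = g_t‖n₁‖²/2 + ⟨R j₁ₓ⟩. With primes denoting derivatives in τ = kt, it follows that

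$$y'=\mathcal M(\tau)y+O(e),\qquad e_\perp'\le (g'/g)_+\,e_\perp+Ce^{3/2},\tag{S3}$$

where 𝓜 is the generator of the linearized dynamics. These estimates are uniform in k ≤ 1.

**Proof of Theorem 1.** We use the standard bootstrap for nonlinear instability [16] in two stages, the second being uniform in k.

*Linear rates.* Let β be the period average of (g′/g)₊. As ε → 0, the ratio β/Γ tends to (8/π)(1+k²/4). Hence β < 2.8Γ for k ≤ 1/2 and small ε. The propagator of 𝓜 is bounded by Ce^{Γτ}, uniformly in k.

The p-th harmonic is an oscillator of frequency Ω = p√(g+p²k²/4). For a real solution n_p, the variable z = Ω^{1/2}n_p + iΩ^{−1/2}n_p′ obeys

$$z'=-i\Omega z+\frac{\Omega'}{2\Omega}\bar z .$$

One integration by parts bounds the gain per period by 1 + Cε/p + Cε². For p beyond a fixed p₀, the growth rate is therefore below Γ/2. For 2 ≤ p ≤ p₀, the oscillator lies away from the first Mathieu tongue and its rate is O(ε²). Thus all harmonics p ≥ 2 together grow at most as C_k e^{Γτ/2} in H¹.

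Let y_g be the growing component of the linearized seed, and set α(τ) = ‖y_g(0)‖e^{Γτ}. Then ‖y_g‖ is comparable to α, uniformly in k.

*First stage.* Fix k and φ, and write ψ = e^{iϑ}(√(1−‖u‖²) + u) with ⟨u⟩ = 0. Since H¹ is an algebra, u obeys the linearized equation up to a term O(‖u‖²_{H¹}). Duhamel's formula shows that u differs from its linear evolution by O(α²) while α is small. The constants here depend on k and φ.

At the time when α = r, we obtain ‖y − y_g‖ ≤ C_{k,φ}r² + o(1) as a → 0. By Eq. (S2), e⊥ ≤ C_{k,φ}r³ + o(1). Choose first r and then a so small that

$$\|y-y_g\|\le r^{3/2},\qquad e_\perp\le r^{2.8}.$$

*Second stage.* From that time on, as long as e ≤ Kα², Eq. (S3) gives

$$\|y-y_g\|\le Cr^{1/2}\alpha+CK\alpha^2,\qquad e_\perp\le C\alpha^{2.8}+CK^{3/2}\alpha^3 ,$$

with C depending only on ε. Take K large and then α₀ small, both depending only on ε. For α ≤ α₀ these bounds imply e = e₁ + e⊥ ≤ Kα²/2, so they persist until α = α₀.

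During the last period before that time, the density component of y_g is at some instant comparable to α₀. Call this instant t_m. Decreasing α₀ if necessary, we have ⟨|n|⟩ ≥ ‖n₁‖/2 ≥ η there. ∎

### Shape of the Faraday wave

**Proof of Theorem 2(a).** For g = 1, the integral ⟨|ψₓₓ|² + ρₓ² + 6ρ|ψₓ|² + 2ρ³⟩ is conserved [17]. Subtracting multiples of the energy and mass shows that

$$\|F_x\|^2+\langle 6n|\psi_x|^2+2n^3\rangle$$

is conserved, as is ‖F‖ = A. Let D = ‖Fₓ‖/k. Since ‖n‖_∞ ≤ CD,

$$|D(t)^2-D(0)^2|\le CUA\,[D(t)+D(0)].$$

For small U this gives D ≤ 2A, and then D² − A² ≤ (δ + CU)A².

The field F has zero mean, so D² − A² ≥ 3‖F − F₁‖², where F₁ is its fundamental. Also, ψ is uniformly within 2πA/k of a constant of modulus one. Hence 2e₁ = ‖F₁‖² + O(A³/k). Since A/k ≤ U, the claim follows. ∎

**Proof of Theorem 2(b).** Suppose Θ ≤ θ for 0 ≤ t ≤ 1/(kA), and put σ = √θ + √A + 1/U. By Eq. (S2), ‖d‖ and ‖n − n₁‖ are O(σA). Consequently, in the mean absolute norm,

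$$j=j_1+O(\sigma A),\qquad R=j_1^2+\tfrac12n_1^2+O(\sigma A^2).$$

Let r_p, l_p and R_p be the Fourier coefficients of (n+j)/2, (n−j)/2 and R at wave number pk. For p = 1, 2, Eq. (S1) gives

$$\dot r_p+ipk\,r_p=-\tfrac i2pk\,R_p+O(\sigma kA^2),$$

and the same equation holds for l_p with k replaced by −k.

Because R₁ = O(σA²), we find r₁ = r₁(0)e^{−ikt} + O(σA) and l₁ = l₁(0)e^{ikt} + O(σA). Furthermore,

$$R_2=\tfrac32(r_1^2+l_1^2)-r_1l_1+O(\sigma A^2).$$

Only the r₁² term is resonant in the equation for r₂. Integration up to t = 1/(kA) gives

$$\big[e^{2ikt}r_2\big]_0^t=-\frac{3i}{2A}\,r_1(0)^2+O(\sigma A).$$

The left side is O(σA), so |r₁(0)|² = O(σA²). The same holds for l₁. For small σ this contradicts e₁ ≥ (1−θ)A²/2. ∎

### Spectral conservation laws

Set q = √g ψ, ϱ = |q|² and γ = g_t/2g. Then

$$q_t=\tfrac i2q_{xx}-i(V+\varrho)q+\gamma q .$$

For a complex λ with b = Im λ > 0, we use the Riccati form of the Zakharov–Shabat problem [17]:

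$$m_x=q+i\lambda m-\bar q m^2 .\tag{S4}$$

It implies

$$(|m|^2)_x=2\,\mathrm{Re}(\bar qm)(1-|m|^2)-2b|m|^2 ,\tag{S5}$$

so the bound |m| < 1 propagates to the right. Define

$$B=\tfrac12(iq_x-\lambda q),\qquad \tilde B=-\tfrac12(i\bar q_x+\lambda\bar q),$$

$$Z=m_t-B+i(\tfrac12\lambda^2+\varrho+V)m+\tilde Bm^2 .$$

Differentiating and collecting powers of m gives

$$Z_x=(i\lambda-2\bar qm)Z+\Sigma,\qquad \Sigma=\gamma(q-\bar qm^2)+iV_xm .\tag{S6}$$

The density s = −iq̄m obeys

$$s_t+J_x=\gamma s-i\bar qZ,\tag{S7}$$

$$J=\tfrac12(\lambda s-\varrho+\bar q_xm)=\lambda s-\varrho-\tfrac12s^2+\tfrac i2s_x .$$

Let κ = 1/(1−|m|²) and Y = κ|Z|. Equations (S5) and (S6) give Yₓ ≤ κ(|Σ| − bY). Since κ ≥ 1, integration yields

$$|Z(x)|\le e^{-b(x-x_0)}Y(x_0)+\frac2b\sup_{x_0<x'<x}e^{-b(x-x')/2}|\Sigma(x')| .\tag{S8}$$

Suppose q is a plane wave of density ϱ > 0 and velocity v. A rotation of m makes Eq. (S4) autonomous, with one fixed point inside the unit circle and one outside. Every other solution leaves the closed disc as x decreases. Exactly one solution therefore stays in the closed disc for all x.

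Its density s is the root 𝔰_λ of

$$\mathfrak s^2-(\lambda-v)\mathfrak s+\varrho=0,\qquad|\mathfrak s|<\sqrt\varrho ,\tag{S9}$$

and its flux is 𝔍_λ = [(λ+v)𝔰_λ − ϱ]/2. With 𝔰_λ = 𝔍_λ = 0 at ϱ = 0, both are continuous functions of (ϱ, w), where w = √ϱ v.

### Absence of smooth patterns at intermediate scales

**Proof of Theorem 3.** If the theorem fails, there is a sequence of solutions on Q = (0,X)² with

$$X\to\infty,\qquad \ell/X\to0,\qquad W(1)\to0,\qquad W(\ell)\ge\eta .$$

We will show that a subsequence of the densities converges strongly in the rescaled coordinates (x/X, t/X). All means, norms and weak limits below refer to these coordinates.

*Step 1: approximate conservation.* Choose x₀ ∈ (0,1) at which the time mean of |qₓ|² + |q|⁴ is O(X). Solve Eq. (S4) with m(x₀,t) = 0, so that Y(x₀) = |B(x₀)|.

We have |Σ| ≤ C(1+|q|)/X. The local Sobolev inequality shows that sup_{x′<x} e^{−b(x−x′)/2}|q(x′)| is bounded in L². By Eq. (S8), XZ is therefore bounded in L²_loc. The boundary term is exponentially small away from the left edge.

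Thus (s, J) is bounded in L². By Eq. (S7), its rescaled divergence is bounded in L^{4/3}_loc, and hence is precompact in H⁻¹_loc.

*Step 2: the field is locally a plane wave.* Define

$$w(x,t)=\Big(\min_{|x'-x|\le1}|q(x',t)|\Big)\cdot\frac12\int_{x-1}^{x+1}\mathrm{Im}\frac{q_x}{q}\,dx' ,$$

with w = 0 if the minimum vanishes. This quantity is bounded in L². We claim that, for each λ,

$$\sup_{|y|\le1}\big|s_\lambda(x+y,t)-\mathfrak s_\lambda(\varrho(x,t),w(x,t))\big|\to0\quad\text{in measure.}\tag{S10}$$

Fix K and δ. Call (x,t) *good* if it lies at distance at least δX from the boundary and the following two conditions hold, with the integrands restricted to Q:

$$\sup_{R\ge1}\frac1R\int_{-1}^1\!\int_{-R}^R(|q_x|^2+|q|^4)(x+y,t+\tau)\,dy\,d\tau\le K,$$

$$\int_{-1}^1\!\int_{\mathbb R}\!\int_0^1e^{-|y|}\,|\varrho(x+y+y',t+\tau)-\varrho(x+y,t+\tau)|\,dy'dy\,d\tau\le\sqrt{W(1)} .$$

The Hardy–Littlewood and Markov inequalities show that the other points form a fraction O(1/K + δ) + o(1) of Q.

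Center the solutions at any sequence of good points. They are locally bounded in L²_τH¹_y ∩ L⁴, and their time derivatives are locally bounded in L^{4/3}_τH⁻¹_y. By the Aubin–Lions–Simon lemma [18], a subsequence converges in L²((−1,1); C[−R,R]) for every R. We may assume locally uniform convergence in y for almost every τ.

The limit solves the GP equation with constant coefficients, and its density ϱ(τ) is independent of y. The continuity equation, justified by mollifying in y, shows that its current is j₀(τ) − yϱ′(τ). The first good-point condition bounds the integral of the absolute current over (−1,1) × (−R,R) by CR. Hence ϱ′ = 0, and for almost every τ the limit is a plane wave or zero.

At such a τ the functions m are locally equicontinuous. Every limit solves Eq. (S4) on the whole line and stays in the closed disc, so s converges locally uniformly to 𝔰_λ. If ϱ > 0, then w converges as well, because the integral defining it is an increment of the phase. If ϱ = 0, both terms in Eq. (S10) vanish in the limit, since |s| ≤ |q|.

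The left side of Eq. (S10), truncated at 1 and averaged over |τ| < 1, therefore tends to zero uniformly over good points. Integrating over Q, and then letting K → ∞ and δ → 0, proves the claim.

*Step 3: the commutation relation.* Pass to a subsequence for which (ϱ, w) generates a Young measure ν, that is, a limiting distribution of values at each rescaled point. An overline denotes the ν-average. The mean of ϱ² under ν is finite almost everywhere.

We use the div-curl lemma [19]. If (a₁,b₁) and (a₂,b₂) are bounded in L²_loc, with divergences precompact in H⁻¹_loc, then a₁b₂ − a₂b₁ converges in distributions to the same expression in the weak limits. By Step 1, it applies to Im(s_λ, J_λ) and Im(s_λ′, J_λ′).

Use the second form of J in Eq. (S7). Its algebraic terms, and their products with s, are uniformly integrable. Their limits are therefore determined by Eq. (S10).

The derivative terms contribute nothing. Indeed, ∂ₓs is bounded in L² and tends weakly to zero. Let s̃_λ be the average of s_λ over [x−1, x+1]. By Eq. (S10) and the L⁴ bound, both s_λ − s̃_λ and ∂ₓs̃_λ tend to zero in L²_loc. Integration by parts then shows that Im s_λ · Re ∂ₓs_λ′ tends to zero in distributions.

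At almost every point, we obtain the resulting identity for a countable dense set of pairs (λ, λ′). Now let both parameters approach the real axis, where

$$\mathrm{Im}\,\mathfrak s_\lambda=-\tfrac12f_\lambda,\qquad \mathrm{Im}\,\mathfrak J_\lambda=-\tfrac14(\lambda+v)f_\lambda,\qquad f_\lambda=\sqrt{[4\varrho-(\lambda-v)^2]_+}\,.$$

Dominated convergence gives, for all real λ and λ′,

$$(\lambda'-\lambda)\,\overline{f_\lambda f_{\lambda'}}=\overline{f_\lambda}\;\overline{(\lambda'+v)f_{\lambda'}}-\overline{f_{\lambda'}}\;\overline{(\lambda+v)f_\lambda}.\tag{S11}$$

*Step 4: ν is a point mass or is supported on ϱ = 0.* Equation (S11) is Tartar's relation for the shallow-water equations, for which this conclusion is known [20]. We give a short independent proof.

Let I be a component of the open set on which $\overline{f_\lambda}>0$. On I, put

$$h_\lambda=f_\lambda/\overline{f_\lambda},\qquad H(\lambda)=\overline{(\lambda+v)h_\lambda}.$$

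Then Eq. (S11) becomes

$$\frac{H(\lambda')-H(\lambda)}{\lambda'-\lambda}=\overline{h_\lambda h_{\lambda'}} .\tag{S12}$$

The right side is a continuous positive semidefinite kernel. Loewner's theorem [21] states that a C¹ function whose divided differences form a positive semidefinite kernel is real analytic. The kernel in Eq. (S12) is therefore smooth, and for every compact interval I′ ⊂ I,

$$\overline{\int_{I'}|h_{\lambda+\delta}-2h_\lambda+h_{\lambda-\delta}|^2\,d\lambda}=O(\delta^4).$$

Suppose a state with ϱ > 0 has an endpoint v ± 2√ϱ in the interior of I′. The square-root edge of f makes its integral at least a positive multiple of δ². By Fatou's lemma, such states have ν-measure zero.

For a state in the support of ν, the whole interval (v − 2√ϱ, v + 2√ϱ) lies in one component. Since its endpoints lie in no component, it equals that component for almost every state. Each component thus corresponds to a single atom of ν, of some weight P.

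On that component H(λ) = λ + v, whereas the right side of Eq. (S12) equals 1/P. Hence P = 1. If there is no component, ν is supported on ϱ = 0.

*Step 5: conclusion.* It follows that ϱ converges in measure, and by its L² bound also in L¹. The rescaled couplings g converge uniformly along a subsequence, so ρ converges in L¹. Translations are uniformly continuous on compact subsets of L¹, and ℓ/X → 0. Therefore W(ℓ) → 0, a contradiction. ∎

### Granulation on a ring

**Proof of Theorem 4.** Suppose the first assertion fails. There is then a sequence of solutions and windows of length X with X/(1+L) → ∞ and W(1) → 0. Extend the solutions periodically to squares of side X.

By Eq. (S5), the period map of Eq. (S4) is a Möbius map sending the closed unit disc into its interior. We choose m to be the resulting unique periodic solution in the disc. Since Σ = 0, the periodic function Y obeys Yₓ ≤ −bY, so Z = 0. Thus ⟨s_λ⟩ is exactly conserved, and Steps 2–4 above apply.

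The rescaled period L/X tends to zero. Hence ρ converges weakly to 1, and each s_λ converges weakly to a constant along a subsequence. By Step 4 and Eq. (S9), ν is the point mass at ϱ = 1 with a constant velocity v.

Take λ = v + i. Equation (S9) then shows that the conserved number Λ = Re⟨q̄m⟩ satisfies

$$\Lambda\to\tfrac12(\sqrt5-1),\qquad\text{so}\qquad 1-\Lambda-\Lambda^2\to0 .\tag{S13}$$

We now show that this combination controls the contrast at every time. It is related to the conserved energies of Koch and Liao [22]. Write m = re^{iϑ}, and put

$$\chi=\frac{r^2}{1-r^2},\qquad \zeta=\frac{r_x}{1-r^2}+i\,\frac{r(\vartheta_x-v)}{1+r^2}.$$

Solving Eq. (S4) for q gives q = e^{iϑ}[√(χ+χ²) + ζ] wherever m ≠ 0. Almost everywhere on the set m = 0, both q and mₓ vanish, and we set ζ = 0. Therefore

$$\rho=\chi+\chi^2+\chi_x+|\zeta|^2,\qquad \mathrm{Re}(\bar qm)=\chi+\tfrac12\partial_x\ln(1+\chi).$$

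Averaging gives ⟨χ⟩ = Λ and

$$1-\Lambda-\Lambda^2=\|\chi-\Lambda\|^2+\|\zeta\|^2 .$$

By Eq. (S13), both norms tend to zero uniformly in time. Since |√ρ − √(χ+χ²)| ≤ |ζ|, it follows that sup_t⟨|ρ − 1|⟩ → 0. This contradicts the hypothesis.

To count grains, put δ = c/8. Choose a multiple K of δ with ⟨(ρ−K)₊⟩ ≤ (1+2E)/K ≤ c/4. The mean increment of min(ρ,K) is then at least c/2.

Divide [0,K] into bands of width δ. An increment within [x, x+1] is at most δ(2 + 𝒩), where 𝒩 counts the complete traversals of bands in that interval. The mean of 𝒩 is thus at least 2. One of the K/δ bands is consequently traversed at least 2δL/K times on time average.

Conversely, each traversal changes √ρ by at least δ/(2√K). The total variation of √ρ is at most L√(2E), which gives the upper bound. ∎

### Many-body structure factor

**Proof of Corollary 6.** Theorem 4 extends to H¹ data by continuity of the GP flow. We first express it in Fourier space.

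Since ⟨|ρₓ|⟩ ≤ 2√(2E), smoothing ρ with a Fejér-type kernel of finite first moment and bandwidth K changes it by O(1/K) in L¹. For large K, the smoothed density therefore has W(1) ≥ c/2. The Cauchy–Schwarz inequality and Parseval's identity give

$$\frac{c^2}4\le\frac{K^2}{|I|}\int_I\sum_{1/K\le|p|\le K}|\hat\rho_p|^2\,dt+\frac{1+2E}{K^2}.$$

Increasing K gives a positive lower bound on the time-averaged sum that depends only on η and E.

We now use Liard's mean-field theorem [23]. For N-boson states with bounded kinetic energy per particle, it says that the Wigner measure at time t is the image of the initial one under the mean-field flow. Its hypotheses hold here: the kinetic operator on the ring has compact resolvent, the contact interaction is infinitesimally form bounded, and the GP equation is globally well posed in H¹.

The kinetic bound also ensures convergence of the reduced density matrices in trace norm. Along a subsequence realizing the lower limit, there is thus a probability measure π on initial fields with ⟨ρ⟩ = 1 such that

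$$S_N(p,t)\to\int|\hat\rho_p(t)|^2\,d\pi\qquad\text{for all }p,t.$$

Lower semicontinuity gives ∫e dπ ≤ E.

Because |ρ̂_{p₀}| ≤ 1, the event |ρ̂_{p₀}(0)| ≥ η/2 has probability at least 3η²/4. The event e > 4E/η² has probability at most η²/4. With probability at least η²/2, Theorem 4 therefore applies with parameters η/2 and 4E/η². Integrating its Fourier form over π and using dominated convergence proves the corollary. ∎
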